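\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{situation}[theorem]{Situation}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Sdim}{Sdim}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\bP}{\mathbb{P}}
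\newcommand{\bA}{\mathbb{A}}
\newcommand{\wt}{\widetilde}

\title[Recognizing schemes by their topology]{Recognizing Schemes among Algebraic Spaces by Their Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a point of a normal algebraic stack is schematically trivial if and only if it is a local uniform base point, and that normality cannot be omitted. More generally, the schematic fiber and the schematic dimension of a normal stack depend only on its Zariski topology. We then show that, among separated algebraic spaces locally of finite type over an algebraically closed field, with arbitrary singularities, being a scheme is invariant under homeomorphisms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A moduli space produced by an intrinsic existence theorem such as \cite{AHH} comes as an algebraic space, and deciding whether it is a scheme is a separate problem. Fernandez Herrero, Wei{\ss}mann and Zhang \cite{FWZ} study this problem through the functions that are defined on Zariski neighborhoods of a point. Their criteria are largely topological, but in general they still require knowing which divisors are locally principal. In this paper we show that the topology alone suffices.

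The starting point is the extreme case. A point $x$ of an integral stack over an algebraically closed field $k$ is \emph{schematically trivial} if every function on a Zariski neighborhood of $x$ is constant. It is a \emph{local uniform base point} if it has a neighborhood in which every prime divisor passes through $x$. By \cite[Thm.~1.1]{FWZ} the two notions agree on a proper locally factorial algebraic space. The same paper proves this for locally factorial stacks with finitely generated Picard group. In characteristic $0$ it also covers smooth points and normal isolated singularities of separated spaces, and proper normal spaces having a resolution $\pi$ with $R^1\pi_*\cO=0$; see \cite[Thm.~3.1, Prop.~3.4]{FWZ}. We know of no further cases in the literature. Our first result settles the question.

\begin{theorem}[Theorem \ref{thm: ubp}, Proposition \ref{prop: counterexamples}]\label{intro: ubp}
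Let $\sX$ be an integral quasi-separated algebraic stack locally of finite type over $k$, and let $x\in|\sX|$.
\begin{enumerate}[(a)]
\item If $\sX$ is normal at $x$, then $x$ is a local uniform base point if and only if it is schematically trivial.
\item In general, $x$ is a local uniform base point if and only if every function on the normalization of $\sX$ that is defined near the whole fiber over $x$ is constant.
\end{enumerate}
Without normality, (a) fails for proper algebraic spaces of dimension $3$ over every $k$. It fails in dimension $2$ unless $k$ is algebraic over a finite field.
\end{theorem}

To treat arbitrary points, \cite{FWZ} introduces the \emph{schematic fiber} $\Fib_x(\sX)$ and the \emph{schematic dimension} $\Sdim_x(\sX)$. The first is the locus that functions defined near $x$ fail to separate from $x$, and the second is the transcendence degree of these functions. Schematic triviality is the case $\Fib_x(\sX)=\sX$, or equivalently $\Sdim_x(\sX)=0$. Both invariants turn out to be topological.

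\begin{theorem}[Theorem \ref{thm: fiber}]\label{intro: fiber}
Let $\sX$ be as above and normal, and let $x\in\sX(k)$. In every sufficiently small neighborhood of $x$, a $k$-point $y$ lies in $\Fib_x(\sX)$ if and only if every prime divisor through $y$ passes through $x$. The closed set $|\Fib_x(\sX)|$ and the integer $\Sdim_x(\sX)$ depend only on the pointed topological space $(|\sX|,x)$.
\end{theorem}

This is again false without normality: in characteristic $0$, a finite universal homeomorphism can change both invariants (Example \ref{ex: cusp}). Nevertheless, the property that they were designed to detect is topological for arbitrary singularities.

\begin{theorem}[Theorem \ref{thm: CK}, Corollary \ref{cor: scheme}]\label{intro: scheme}
Let $X$ be a separated algebraic space locally of finite type over $k$. Suppose that $|X|$ is homeomorphic to $|X'|$ for a scheme $X'$ locally of finite type over an algebraically closed field. Then $X$ is a scheme. If moreover $X$ is normal and $X'$ is quasi-projective, then $X$ is quasi-projective.
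\end{theorem}

Separatedness is necessary here (Example \ref{ex: bug}). The theorem is in the spirit of the reconstruction of varieties from their Zariski topology by Koll\'ar, Lieblich, Olsson and Sawin \cite{Kol20,KLOS}, recently extended to quasi-projective varieties over uncountable algebraically closed fields by Castle and O'Gorman \cite{CO}. Those results compare two spaces already known to be varieties. Theorem \ref{intro: scheme} also applies where reconstruction is false, as it is for surfaces over $\overline{\mathbb{F}}_p$ \cite{WK}.

For moduli spaces we obtain a version of \cite[Thm.~1.3]{FWZ} that makes no reference to the structure sheaf. It applies in particular to good and adequate moduli spaces.

\begin{theorem}[Theorem \ref{thm: moduli}]\label{intro: moduli}
Let $\sX\to X$ be a weak topological moduli space with $X$ separated. Whether a closed point $x$ of $\sX$ maps to a schematic point of $X$ depends only on $(|\sX|,x)$. If $\sX$ is normal and integral, this happens if and only if every other closed point in some neighborhood of $x$ lies on a prime divisor that does not contain $x$.
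\end{theorem}

The proof of \cite[Thm.~1.1]{FWZ} combines the theorem of the base with the Albanese morphism. We keep this strategy, but replace the Albanese variety by a quotient adapted to the point. For varieties, such quotients were studied by Koll\'ar \cite[Thm.~134]{Kol20}; see also Boissi\`ere, Gabber and Serman \cite{BGS}. Our treatment of non-normal surfaces adapts the idea of linkage of divisors from \cite{Kol20,KLOS}.

\subsection*{Outline of the paper}
Section \ref{sec: divisors} describes all divisors on a normal stack that avoid a given finite set. Everything else rests on this description.

Section \ref{sec: invariants} proves Theorems \ref{intro: ubp} and \ref{intro: fiber}, including the counterexamples.

Section \ref{sec: schemes} proves Theorem \ref{intro: scheme}. In dimension at least $3$ we give an explicit criterion. Surfaces need a separate argument, which detects branches topologically.

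Section \ref{sec: moduli} contains the application to moduli spaces.

\subsection*{Some notation and conventions}
The field $k$ is algebraically closed of any characteristic. We call it \emph{locally finite} if it is algebraic over a finite field. All stacks and algebraic spaces are quasi-separated and locally of finite type over $k$, and neighborhoods are Zariski open. A \emph{prime divisor} is an integral closed substack of codimension $1$. A Weil divisor \emph{avoids} a set $S\subseteq|\sX|$ if its support contains no point of $S$.

For $\sX$ integral and $S\subseteq|\sX|$ finite and non-empty, we put
\[
\cO_{\sX,S}:=\operatorname*{colim}_{\sU\supseteq S}H^0(\sU,\cO_{\sU}).
\]
The following notions are from \cite[Defs.~1.5, 2.1, 2.9, 4.3, 4.8 and Prop.~2.10]{FWZ}.

\begin{definition}
A point $x$ of a stack $\sX$ is \emph{schematic} if it has a neighborhood that is a scheme. Now let $\sX$ be integral. The point $x$ is a \emph{local uniform base point} if it has a neighborhood in which no prime divisor avoids $x$. It is \emph{schematically trivial} if $\cO_{\sX,x}=k$. The integer $\Sdim_x(\sX)$ is the transcendence degree of $\cO_{\sX,x}$ over $k$. For $x\in\sX(k)$, the substack $\Fib_x(\sX)$ is the smallest of the closures $\overline{f^{-1}(f(x))}$, where $f$ is a morphism from a neighborhood of $x$ to an affine scheme of finite type. We only use its underlying set.
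\end{definition}

\section{Divisors avoiding a finite set}\label{sec: divisors}

On a quasi-projective variety, the divisors avoiding a finite set $S$ are plentiful. In this section we show that on any normal stack, after shrinking once, all such divisors come from functions defined near $S$ and from a single morphism to an abelian variety.

\subsection{Class groups of stacks}

\begin{lemma}\label{lem: gerbe}
Let $\sX$ be an integral stack of finite type. There are a dense open substack $\sV$, a smooth affine variety $V$, and a smooth morphism $p:\sV\to V$ which is a homeomorphism and satisfies $p_*\cO_{\sV}=\cO_V$.
\end{lemma}
\begin{proof}
Some dense open substack $\sV$ is a gerbe $p:\sV\to V$ over an algebraic space \cite[Tag 06RC]{SP}. A gerbe is a smooth universal homeomorphism \cite[Tags 06R9, 0DN8]{SP}. It satisfies $p_*\cO_{\sV}=\cO_V$ because $V$ is the sheaf of isomorphism classes of $\sV$. Hence $V$ is integral and of finite type. It is quasi-separated, because $\sV$ is and $\sV\to\sV\times_V\sV$ is surjective. So $V$ has a dense open subscheme \cite[Tag 06NH]{SP}, which we may take smooth and affine.
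\end{proof}

\begin{remark}\label{rem: topological}
On a stack, codimension is not determined by the topology, as $[\bA^2/\mathrm{GL}_2]$ shows. This does not affect our statements. Let $\sX$ and $\sV$ be as in Lemma \ref{lem: gerbe}. Inside $\sV$, codimension is topological. Every prime divisor of $\sX$ is a maximal proper irreducible closed subset. Conversely, such a subset is either a prime divisor or one of the finitely many components of $\sX\setminus\sV$. So in all small neighborhoods of a point $x$, the prime divisors avoiding $x$ are exactly the maximal proper irreducible closed subsets not containing $x$. Finally, Noetherian induction with Lemma \ref{lem: gerbe} shows that the $k$-points are the locally closed points of $|\sX|$.
\end{remark}

Let $\sX$ be normal, integral and of finite type. Its field of rational functions is $k(\sX)=k(V)$. The order of $u\in k(\sX)^\times$ along a prime divisor can be computed on any smooth chart meeting that divisor, since smooth morphisms preserve orders of vanishing. This defines $\dv(u)$, and $u$ is regular on every open substack on which $\dv(u)$ is effective. Let $\Cl(\sX)$ be the group of Weil divisors modulo these principal divisors.

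Let $\alpha:\sX\dashrightarrow A$ be a rational map to a projective variety. Suppose that its composite with a smooth morphism $W\to\sX$ from a variety extends to all of $W$. The two pullbacks to the reduced space $W\times_{\sX}W$ agree on a dense open, hence everywhere. So $\alpha$ is defined on the image of $W$. In particular $\alpha$ is defined in codimension $1$. We get a homomorphism $\alpha^*:\Pic(A)\to\Cl(\sX)$ by pulling back Cartier divisors that avoid the image of the generic point.

\begin{lemma}[Theorem of the base]\label{lem: base}
Let $\sX$ be a normal integral stack of finite type. There is a rational map $a:\sX\dashrightarrow A_0$ to an abelian variety such that $\Cl(\sX)/a^*\Pic^0(A_0)$ is finitely generated.
\end{lemma}
\begin{proof}
Take $\sV\to V$ as in Lemma \ref{lem: gerbe}. Let $\overline V$ be a normal projective compactification of $V$, and let $\overline V\dashrightarrow A_0$ be its universal rational map to an abelian variety. The image of $\Pic^0(A_0)$ in $\Cl(\overline V)$ is the group of classes algebraically equivalent to zero, and the quotient is finitely generated \cite[Prop.~3.2, \S3.4]{BGS}. Hence $\Pic^0(A_0)$ also has finitely generated cokernel in $\Cl(V)=\Cl(\sV)$. The kernel of $\Cl(\sX)\to\Cl(\sV)$ is generated by the finitely many prime divisors in $\sX\setminus\sV$, and the lemma follows.
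\end{proof}

\subsection{Extending maps to abelian varieties}

The next lemma is a variant of \cite[Thm.~134]{Kol20} and \cite[Rem.~3.3]{BGS}. We give a direct proof. It uses the negativity lemma: if $\pi$ is a projective birational morphism of normal varieties and $E$ is a Cartier divisor with $-E$ nef on the fibers and $\pi_*E\geq0$, then $E\geq 0$. See \cite[Lem.~3.39]{KM}, and \cite[\S2.3]{Bir} for positive characteristic.

\begin{lemma}\label{lem: extension}
Let $W$ be a normal variety, let $w\in W$ be any point, and let $\beta:W\dashrightarrow A$ be a rational map to an abelian variety. Suppose that $\beta^*L\in\Cl(W)$ is Cartier at $w$ for all $L$ in a Zariski dense subset of $A^\vee(k)=\Pic^0(A)$. Then $\beta$ is defined at $w$.
\end{lemma}
\begin{proof}
Let $W'$ be the normalization of the closure of the graph of $\beta$, with projections $\pi:W'\to W$ and $\beta':W'\to A$. Then $\pi$ is projective and birational, and $\beta'$ is finite on the fibers of $\pi$.

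Let $L$ be in the given subset. On some affine neighborhood $W_L$ of $w$ the class $\beta^*L$ vanishes. Over $W_L$ we therefore have $\beta'^*L\cong\cO(E)$ for a Cartier divisor $E$ with $\pi_*E=0$. Since $L$ is numerically trivial, the negativity lemma applies to both $E$ and $-E$, so $E=0$. Thus $\beta'^*L$ is trivial on the geometric fiber $W'_\Omega$, where $\Omega$ is an algebraic closure of $\kappa(w)$.

Suppose that this fiber has positive dimension. Normalizing a curve in it gives a smooth projective curve $C$ over $\Omega$ with a non-constant morphism to $A_\Omega$. The pullback $A^\vee_\Omega\to\Pic^0_C$ vanishes on a dense set, so it is zero. Its dual $\mathrm{Jac}(C)\to A_\Omega$ is then zero as well, which is absurd. Hence $\pi$ is finite over a neighborhood of $w$. As $W$ is normal, $\pi$ is an isomorphism there.
\end{proof}

\begin{theorem}\label{thm: structure}
Let $\sX$ be a normal integral stack and let $S\subseteq|\sX|$ be finite and non-empty. There are a neighborhood $\sU$ of $S$ and a morphism $\alpha:\sU\to A$ to an abelian variety with the following property. Every Weil divisor $D$ on $\sU$ that avoids $S$ can be written as
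\[
D=\alpha^*H+\dv(u),
\]
where $H$ is a divisor on $A$ avoiding $\alpha(S)$ and $u\in\cO_{\sX,S}^\times$. The same then holds on every smaller neighborhood of $S$.
\end{theorem}
\begin{proof}
We may assume that $\sX$ is of finite type. Let $\Cl_S\subseteq\Cl(\sX)$ be the subgroup of classes of divisors avoiding $S$. With $a$ as in Lemma \ref{lem: base}, put
\[
\Lambda:=\{L\in A_0^\vee(k)\mid a^*L\in\Cl_S\}.
\]
The group $\Cl_S/a^*\Lambda$ embeds into $\Cl(\sX)/a^*\Pic^0(A_0)$, so it is finitely generated. Let $B$ be the identity component of the reduced Zariski closure of $\Lambda$. It is an abelian subvariety of $A_0^\vee$. The subgroup $\Lambda_0:=\Lambda\cap B(k)$ is dense in $B$ and has finite index in $\Lambda$. Hence $\Cl_S/a^*\Lambda_0$ is generated by finitely many divisors $D_1,\dots,D_r$ avoiding $S$.

Let $A:=B^\vee$, and let $\alpha:\sX\dashrightarrow A$ be the composite of $a$ with the dual of the inclusion $B\subseteq A_0^\vee$. Then $\Pic^0(A)=B(k)$, and $\alpha^*=a^*$ on this group. Lift $s\in S$ to a point $w$ of a smooth chart $W\to\sX$, where $W$ is a normal affine variety. For $L\in\Lambda_0$, the pullback of $\alpha^*L$ to $W$ is represented by a divisor avoiding $w$. By Lemma \ref{lem: extension} the map $W\dashrightarrow A$ is defined at $w$. So $\alpha$ is defined at $s$.

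Let $\sU$ be the domain of $\alpha$ with the supports of the $D_i$ removed. Let $D$ be a divisor on $\sU$ avoiding $S$. Its closure in $\sX$ also avoids $S$, so its class is $\sum n_i[D_i]+\alpha^*L$ for some $n_i\in\mathbb{Z}$ and $L\in\Lambda_0$. Since $A$ is projective, $L$ is represented by a divisor $H$ avoiding the finite set $\alpha(S)$. On $\sU$ we get $D=\alpha^*H+\dv(u)$ with $u\in k(\sX)^\times$. Then $\dv(u)$ avoids $S$, so $u\in\cO_{\sX,S}^\times$. The last assertion follows by taking closures in $\sU$.
\end{proof}

\section{Local invariants via topology}\label{sec: invariants}

We now read off the invariants of \cite{FWZ} from the divisors that avoid a point. Allowing a finite set $S$ in Theorem \ref{thm: structure} lets us apply it to the fibers of a normalization.

\subsection{Local uniform base points}

\begin{theorem}\label{thm: ubp}
Let $\sX$ be an integral stack with normalization $\nu:\sY\to\sX$. Let $x\in|\sX|$ and $S:=\nu^{-1}(x)$. Then $x$ is a local uniform base point if and only if $\cO_{\sY,S}=k$. In particular, if $\sX$ is normal at $x$, then $x$ is a local uniform base point if and only if it is schematically trivial.
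\end{theorem}
\begin{proof}
We may assume that $\sX$ is of finite type. Then $x$ is a local uniform base point if and only if only finitely many prime divisors avoid $x$. The morphism $\nu$ is finite and surjective. So $D\mapsto\nu(D)$ is a surjection with finite fibers on prime divisors, and $D$ avoids $S$ if and only if $\nu(D)$ avoids $x$. It remains to show that $\cO_{\sY,S}=k$ if and only if only finitely many prime divisors of $\sY$ avoid $S$.

Let $u\in\cO_{\sY,S}$ be non-constant. For all but finitely many $\lambda\in k$, the zero locus of $u-\lambda$ in the domain of $u$ is non-empty, has pure codimension $1$, and avoids $S$. These loci are disjoint, so we get infinitely many prime divisors avoiding $S$.

Conversely, suppose that $\cO_{\sY,S}=k$, and apply Theorem \ref{thm: structure} to $\sY$ and $S$. The coordinates of an affine open containing $\alpha(S)$ pull back to constants, so $\alpha$ is constant. In any expression $D=\alpha^*H+\dv(u)$ as in that theorem, both terms therefore vanish. So a prime divisor avoiding $S$ cannot meet $\sU$, and it is one of the finitely many components of $\sY\setminus\sU$.
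\end{proof}

\begin{corollary}
The local uniform base points of any integral stack form a closed set.
\end{corollary}
\begin{proof}
Since $\nu$ is closed, a function defined near $\nu^{-1}(x)$ is defined near $\nu^{-1}(y)$ for all $y$ in a neighborhood of $x$.
\end{proof}

\begin{corollary}\label{cor: mild}
Let $\sX$ be an integral stack and let $x\in\sX(k)$. Suppose that, on some neighborhood of $x$, one of the following holds:
\begin{enumerate}[(i)]
\item the stack is normal away from $x$;
\item the normalization is a universal homeomorphism, and $k$ has characteristic $p>0$.
\end{enumerate}
Then $x$ is a local uniform base point if and only if it is schematically trivial.
\end{corollary}
\begin{proof}
We have $\cO_{\sX,x}\subseteq\cO_{\sY,S}$. So it suffices to produce a non-constant element of $\cO_{\sX,x}$ from a non-constant $u\in\cO_{\sY,S}$. In case (i), a power of $\prod_{s\in S}(u-u(s))$ lies in the conductor ideal. In case (ii), the function $u^{p^n}$ descends for $n\gg0$, as one checks on a smooth chart.
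\end{proof}

\subsection{Schematic fibers and schematic dimension}

\begin{proposition}\label{prop: fiber}
Let $\sX$ be a normal integral stack and let $S$ be a non-empty finite set of $k$-points. For every sufficiently small neighborhood $\sU$ of $S$, there is a morphism $f:\sU\to T$ to an affine scheme of finite type such that
\[
F:=f^{-1}(f(S))
\]
is disjoint from every prime divisor of $\sU$ that avoids $S$. If $S=\{x\}$, we may take $F=|\Fib_x(\sX)\cap\sU|$.
\end{proposition}
\begin{proof}
We may assume that $\sX$ is of finite type. Consider the closures in $|\sX|$ of the sets $f^{-1}(f(S))$, for all morphisms $f$ from a neighborhood of $S$ to an affine scheme of finite type. Taking products of morphisms shows that this family is directed. As $|\sX|$ is Noetherian, the family has a smallest member $\overline F$. For $S=\{x\}$ it is $|\Fib_x(\sX)|$. A finite subset of a quasi-projective variety lies in an affine open. So minimality gives
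\begin{equation}\label{eq: contracted}
\gamma(\overline F\cap\sU')\subseteq\gamma(S)
\end{equation}
for every morphism $\gamma$ from a neighborhood $\sU'$ of $S$ to a quasi-projective variety.

Let $f$ realize $\overline F$. Let $\sU$ be a neighborhood of $S$ on which $f$ is defined and Theorem \ref{thm: structure} holds, so that $F=\overline F\cap\sU$. Let $D=\alpha^*H+\dv(u)$ be a prime divisor of $\sU$ avoiding $S$. By \eqref{eq: contracted} for $\alpha$, the neighborhood $\sU':=\sU\setminus\alpha^{-1}(\Supp H)$ of $S$ contains $F$. On $\sU'$ we have $\dv(u)=D$. Hence $u$ is regular on $\sU'$, with zero locus $D\cap\sU'$. By \eqref{eq: contracted} for $u$, we have $u(F)\subseteq u(S)\subseteq k^\times$. Thus $D\cap F=\emptyset$.
\end{proof}

\begin{theorem}\label{thm: fiber}
Let $\sX$ be a normal integral stack and let $x\in\sX(k)$.
\begin{enumerate}[(a)]
\item For every sufficiently small neighborhood $\sU$ of $x$, a point $y\in\sU(k)$ lies in $\Fib_x(\sX)$ if and only if every prime divisor through $y$ passes through $x$.
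\item $\Sdim_x(\sX)$ is the least integer $n\geq0$ for which there is a non-empty open substack $\sV$ with the following property. For all prime divisors $D_1,\dots,D_m$ avoiding $x$, every irreducible component of $\sV\cap D_1\cap\dots\cap D_m$ has codimension at most $n$.
\end{enumerate}
In particular, $|\Fib_x(\sX)|$ and $\Sdim_x(\sX)$ depend only on $(|\sX|,x)$.
\end{theorem}
\begin{proof}
For (a), take $f:\sU\to T$ as in Proposition \ref{prop: fiber}. That proposition gives one direction. If $y\notin\Fib_x(\sX)$, then $f(y)\neq f(x)$. Choose $h\in\cO(T)$ vanishing at $f(y)$ but not at $f(x)$. A component through $y$ of the zero locus of $f^*h$ is a prime divisor avoiding $x$.

For (b), note that the fraction field $K$ of $\cO_{\sX,x}$ is finitely generated over $k$, being a subfield of $k(\sX)$. Take $\alpha:\sU\to A$ as in Theorem \ref{thm: structure}. Choose a finitely generated subalgebra $R\subseteq\cO_{\sX,x}$ with fraction field $K$ that contains the pullbacks of the coordinates of an affine neighborhood of $\alpha(x)$. After shrinking $\sU$, we get a dominant morphism $f:\sU\to T:=\Spec R$ through which $\alpha$ factors. Its target has dimension $n:=\Sdim_x(\sX)$. By Theorem \ref{thm: structure}, each divisor on $\sU$ avoiding $x$ is the pullback of a Cartier divisor on $T$.

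Let $\sV\subseteq\sU$ be any non-empty open on which $f$ is flat with image in the smooth locus of $T$. For each prime divisor $D$ avoiding $x$, the set $D\cap\sV$ is then the preimage of a closed subset of $T$. The same holds for intersections of such sets. By flatness, their components have codimension at most $n$.

It remains to show that codimension $n$ occurs in every such $\sV$ when $n\geq1$. Choose a $k$-point $t\neq f(x)$ of $f(\sV)$ and a component $Z$ of $f^{-1}(t)\cap\sV$. Choose a system of parameters $h_1,\dots,h_n\in R$ at $t$ that do not vanish at $f(x)$. Let $D_i$ be the closure of a component of the zero locus of $f^*h_i$ containing $Z$. Then the $D_i$ avoid $x$, and $Z$ is a component of $\sV\cap D_1\cap\dots\cap D_n$ of codimension $n$.

The last assertion follows from Remark \ref{rem: topological}, since the $k$-points of $\Fib_x(\sX)\cap\sU$ are dense in $\Fib_x(\sX)$.
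\end{proof}

\subsection{Non-normal counterexamples}

We use pinching \cite[Thm.~6.1]{Art70}, \cite[Thm.~38]{Kol12}. Let $Y$ be a proper integral algebraic space and let $C\subsetneq Y$ be a closed subspace. Let $g:C\to\bP^1$ be a finite surjection. Then the pushout $X=Y\sqcup_C\bP^1$ is a proper integral algebraic space, and $\nu:Y\to X$ is finite and birational. Functions on $X$ are locally pairs $(u,w)$ of functions on $Y$ and $\bP^1$ with $u|_C=g^*w$.

\begin{lemma}\label{lem: pinch}
Let $Y$ be a normal proper integral algebraic space of dimension at least $2$. Let $f:Y\to\bP^1$ be surjective, and let $t$ be the coordinate on $\bP^1$. Suppose that $\cO_{Y,S}\subseteq f^*k(t)$ for a non-empty finite set $S$ of $k$-points of $f^{-1}(0)$. Then $Y$ is the normalization of a proper integral algebraic space with a schematically trivial $k$-point that is not a local uniform base point.
\end{lemma}
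\begin{proof}
Choose irreducible curves $C_1\subseteq f^{-1}(0)$ and $C_2\subseteq Y$ with $f(C_2)=\bP^1$. The reduced subspace $C:=C_1\cup C_2\cup S$ is proper of dimension $1$, hence projective. So there is a finite surjection $g:C\to\bP^1$ with $g(S)=\{0\}$. Let $X$ be the pinching along $g$, and let $x\in X(k)$ be the image of $0$.

Let $(u,w)\in\cO_{X,x}$. Then $u$ is defined near $g^{-1}(0)$, which contains $S$ and meets both $C_i$. So $u=f^*v$ for some $v\in k(t)$, and $v$ is regular at $0$ because $u$ is regular at $S$. Thus $u$ is constant on $C_1$, and hence $w$ is constant. Then $u$ is constant on $C_2$, and hence $v$ is constant. So $x$ is schematically trivial. On the other hand, $f^*(t-\lambda)^{-1}$ is defined near $\nu^{-1}(x)$ for general $\lambda\in k$. By Theorem \ref{thm: ubp}, $x$ is not a local uniform base point.
\end{proof}

The two inputs below are fibered versions of familiar constructions: toric threefolds with trivial Picard group \cite{Eik}, and Hironaka's contraction of a plane cubic \cite[Ex.~2.3]{FWZ}.

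\begin{proposition}\label{prop: counterexamples}
Over every $k$ there is a proper integral algebraic space of dimension $3$ with a schematically trivial $k$-point that is not a local uniform base point. If $k$ is not locally finite, there is one of dimension $2$.
\end{proposition}
\begin{proof}
We construct $Y$, $f$ and $S$ as in Lemma \ref{lem: pinch}.

\noindent\textit{Dimension $3$.} Let $e_1,e_2,e_3$ be the standard basis of $\mathbb{Z}^3$, and put
\[
r_1=(3,-1,-2),\qquad r_2=(-1,2,-1),\qquad r_3=(-1,-1,2).
\]
Each $r_i$ is a positive combination of the two vectors $e_i-e_j$. So the cones $\sigma_0=\langle e_1,e_2,e_3\rangle$ and $\sigma_{ij}=\langle e_i,e_j,r_i,r_j\rangle$ subdivide the half-space $x_1+x_2+x_3\geq0$. Adding the cones $\langle r_i,r_j,-e_1-e_2-e_3\rangle$ gives a complete fan. Let $Y$ be its toric variety, and let $f:Y\to\bP^1$ be given by $x_1+x_2+x_3$. The open set $Y_0=f^{-1}(\bA^1)$ corresponds to the half-space, so $\cO(Y_0)=k[t]$. Let $S$ consist of the four torus fixed points of $Y_0$.

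A piecewise linear function on the fan of $Y_0$ that vanishes on $\sigma_0$ has the form $a_lx_l$ on $\sigma_{ij}$, where $\{i,j,l\}=\{1,2,3\}$. Continuity along $r_1,r_2,r_3$ gives $a_2=2a_3$, $a_3=a_1$ and $a_1=a_2$. So all $a_l$ vanish, and every invariant Cartier divisor on $Y_0$ is principal.

Let $u\in\cO_{Y,S}$, and let $D$ be its divisor of poles on $Y_0$. An invariant divisor linearly equivalent to $D$ is Cartier at the points of $S$. These are the only closed orbits of $Y_0$, so that divisor is Cartier on $Y_0$. Thus $D=\dv(h)$ on $Y_0$. Both $h$ and $uh$ lie in $k[t]$, so $u\in k(t)$.

\noindent\textit{Dimension $2$.} Let $E\subset\bP^2$ be a smooth cubic, and take a second cubic meeting it transversally in $p_1,\dots,p_9$. The group $E(k)$ has infinite rank \cite[Thm.~10.1]{FJ}. So we can choose $p_{10}\in E(k)$ such that no non-zero multiple of its class lies in the subgroup of $\Pic(E)$ generated by $\cO_E(1),p_1,\dots,p_9$. Let $Y'$ be the blowup of the ten points. The pencil of cubics gives a morphism $Y'\to\bP^1$ whose fiber over $0$ is $\wt E+\varepsilon$. Here $\wt E$ is the strict transform of $E$, and $\varepsilon$ is the exceptional curve over $p_{10}$.

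As $\wt E^2=-1$, we can contract $\wt E$ to a point $y$ of a normal proper algebraic space $Y$ \cite[Cor.~6.12]{Art70}. The fibration descends to $f:Y\to\bP^1$, and we take $S=\{y\}$. If a curve $D\subset Y'$ is disjoint from $\wt E$, then $\cO(D)|_{\wt E}$ is trivial. The choice of $p_{10}$ forces $D\cdot\varepsilon=0$, so $D$ is contained in fibers. Therefore a function in $\cO_{Y,y}$ has no poles on the generic fiber, and it lies in $k(t)$.
\end{proof}

These dimensions are optimal, since in the remaining cases separated spaces are schemes (see the beginning of Section \ref{sec: schemes}). The next example shows that Corollary \ref{cor: mild}(ii) has no analog in characteristic $0$.

\begin{example}\label{ex: cusp}
Let $k$ have characteristic $0$. Choose ten points on a smooth plane cubic $E$ which, together with $\cO_E(1)$, are linearly independent in $\Pic(E)$. Blow them up, and contract $\wt E$ to a point $z$ of a normal proper surface $Z$. The Picard group of the blowup injects into $\Pic(\wt E)$. So every curve on $Z$ contains $z$, and $\cO_{Z,z}=k$.

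Let $Y=Z\times\bP^1$ and $y=(z,0)$. A function defined near $y$ is constant on $Z\times\{t\}$ for general $t$, so $\cO_{Y,y}=\cO_{\bP^1,0}$. Choose a non-zero tangent vector $\Spec k[\epsilon]\subset Z$ at $z$, where $\epsilon^2=0$. Pinch $Y$ along
\[
g:\Spec k[\epsilon]\times\bP^1\to\bP^1,\qquad t\mapsto t+\epsilon.
\]
The resulting $\nu:Y\to X$ is a finite universal homeomorphism. A function $v(t)$ descends if and only if $v(t)=w(t)+\epsilon w'(t)$ for some $w$, that is, if and only if $v'=0$. So $\nu(y)$ is schematically trivial, whereas $\Sdim_y(Y)=1$.
\end{example}

\section{Schematic points under homeomorphisms}\label{sec: schemes}

A separated algebraic space of finite type has the \emph{Chevalley--Kleiman property} if every finite set of points lies in an affine open. It suffices to check this for $k$-points. We use the following facts about separated algebraic spaces of finite type.
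\begin{enumerate}[(F1)]
\item If $Y\to X$ is finite and surjective, then $X$ has the Chevalley--Kleiman property if and only if $Y$ does \cite[Cor.~48]{Kol12}.
\item A space that is quasi-finite over an affine scheme is a quasi-affine scheme, by Zariski's main theorem.
\item Points of codimension at most $1$ are schematic \cite[Tag 0ADD]{SP}. Hence spaces of dimension at most $1$ are quasi-projective.
\item If $k$ is locally finite, then normal spaces of dimension $2$ are quasi-projective.
\end{enumerate}
Fact (F4) is due to Artin. A normal compactification \cite{CLO} is obtained from a smooth projective surface by contracting a negative definite curve, and over such a field the contraction is projective \cite[Thm.~2.9]{Art62}.

We will argue by contradiction in the following setting.

\begin{situation}\label{sit}
Let $X$ be an integral separated algebraic space of finite type. Let $\Sigma$ be a finite set of $k$-points that lies in no affine open. Let $\nu:Y\to X$ be the normalization, let $S:=\nu^{-1}(\Sigma)$, and let $N\subsetneq X$ be the non-normal locus. Since $\nu$ is closed, Proposition \ref{prop: fiber} applies to all of $Y$ once $X$ is replaced by any sufficiently small neighborhood of $\Sigma$. We make this replacement. We obtain $f:Y\to T$ with $T$ affine such that, for $F=f^{-1}(f(S))$,
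\begin{equation}\label{eq: star}
\text{every prime divisor of $Y$ that meets $F$ meets $S$.}\tag{$*$}
\end{equation}
Moreover $\dim F\geq1$. Otherwise $f$ would be quasi-finite over a neighborhood of $\Sigma$, and (F2) and (F1) would put $\Sigma$ in an affine open.
\end{situation}

Condition \eqref{eq: star} concerns $Y$, whereas we only have access to $|X|$. A divisor of $X$ can pass through a point of $\nu(F)$ along a branch that does not meet $F$. The task is to force it onto the right branch.

\subsection{A criterion in dimension at least three}

\begin{proposition}\label{prop: criterion}
Let $X$ be an integral separated algebraic space of finite type with $\dim X\geq3$. A non-empty finite set $\Sigma$ of $k$-points lies in an affine open if and only if it has a neighborhood $U$ with the following two properties.
\begin{enumerate}[(A)]
\item Every irreducible closed subset of $U$ disjoint from $\Sigma$ lies in a prime divisor of $U$ that avoids $\Sigma$.
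\item Let $Z\subseteq U$ be irreducible and closed with $\dim Z\geq2$. Let $Z_0\subsetneq Z$ be closed, and let $c\in Z\setminus\Sigma$ be a closed point. Then there is an irreducible closed $\Gamma\subseteq Z$ with $c\in\Gamma$, $\Gamma\cap\Sigma=\emptyset$ and $\Gamma\not\subseteq Z_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $U$ be an affine neighborhood of $\Sigma$. For (A), take a function that vanishes on the given set and nowhere on $\Sigma$, and pass to a component of its zero locus. For (B), take a function that vanishes at $c$, nowhere on $\Sigma$, and not identically on $Z$ or on any positive dimensional component of $Z_0$. Let $\Gamma$ be a component through $c$ of its zero locus in $Z$. It has codimension $1$ in $Z$ and positive dimension, so it is not contained in $Z_0$.

For the converse, note that (A) and (B) pass to smaller neighborhoods of $\Sigma$, by taking closures. Suppose that $\Sigma$ lies in no affine open. We may then assume that we are in Situation \ref{sit} with $U=X$.

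\noindent\textbf{Claim.} There are a $k$-point $c_1\in F\setminus S$ and an irreducible closed $\wt Z\subseteq Y$ through $c_1$ such that, with $c=\nu(c_1)$,
\[
\dim\wt Z\geq2,\qquad \wt Z\not\subseteq\nu^{-1}(N),\qquad \wt Z\cap\nu^{-1}(c)\subseteq F.
\]

If $F=Y$, take $\wt Z=Y$ and any $c_1\notin S$.

Suppose that $F$ has codimension at least $2$. Take any $k$-point $c_1\in F\setminus S$. Choose a non-empty finite set $Q$ of $k$-points of $Y\setminus F$ that contains $\nu^{-1}(c)\setminus F$ and meets each prime divisor contained in $\nu^{-1}(N)$. The sets $f(S)$ and $f(Q)$ are disjoint, so some $h\in\cO(T)$ vanishes on $f(S)$ and nowhere on $f(Q)$. Let $\wt Z$ be a component through $c_1$ of the zero locus of $f^*h$. It is a prime divisor avoiding $Q$, so it has the required properties.

Finally, suppose that a prime divisor $E$ is a component of $F$. By (F3), the generic point of $\nu(E)$ has an affine neighborhood $V$. Take a $k$-point $c_1\in E\cap\nu^{-1}(V)$ outside $S$. Choose a non-zero function on the affine scheme $\nu^{-1}(V)$ that vanishes at $c_1$, at no other point over $c$, and not identically on any prime divisor contained in $\nu^{-1}(N\cap V)$. Let $\wt Z$ be the closure of a component through $c_1$ of its zero locus. This proves the claim.

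Now apply (B) to $Z=\nu(\wt Z)$, $Z_0=Z\cap N$ and $c$, to obtain $\Gamma$. By (A), $\Gamma$ lies in a prime divisor $D$ avoiding $\Sigma$. The generic points of $\Gamma$, $Z$ and $D$ lie in $X\setminus N$, over which $\nu$ is an isomorphism. So the strict transforms satisfy $\wt\Gamma\subseteq\wt Z\cap\wt D$. Since $\wt\Gamma\to\Gamma$ is surjective, $\wt\Gamma$ contains a point over $c$. This point lies in $\wt Z$, hence in $F$. Thus $\wt D$ meets $F$ and avoids $S$, contradicting \eqref{eq: star}.
\end{proof}

\subsection{Detecting branches of a surface}

On a surface there is in general no room for $\wt Z$. Instead we decide topologically whether two curves through a point still meet on the normalization. As in the linkage arguments of \cite{Kol20,KLOS}, we look at which finite subsets of a curve are cut out by other curves.

In this subsection $X$ is an integral separated algebraic space of finite type and dimension $2$, with normalization $\nu:Y\to X$. A \emph{curve} is a possibly empty closed subset all of whose irreducible components have dimension $1$.

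\begin{definition}[Flexible triples]
A \emph{test triple} $(\Gamma,c,d)$ consists of a curve $\Gamma\subset X$ and distinct $k$-points $c,d\in\Gamma$ such that:
\begin{enumerate}[(i)]
\item $c$ and $d$ lie in a common affine open with smooth normalization;
\item $X$ is normal at $d$, and every component of $\Gamma$ passes through $d$.
\end{enumerate}
The triple is \emph{flexible} if there is a finite set $P\subset\Gamma\setminus\{c,d\}$ of closed points with the following property. For every curve $D$ with $d\notin D$, there is a curve $D'$ with $c,d\notin D'$ and
\[
(D'\cap\Gamma)\setminus P=(D\cap\Gamma)\setminus(P\cup\{c\}).
\]
\end{definition}

The condition of flexibility refers only to $|X|$. To interpret it, let $\wt\Gamma\subset Y$ be the reduced strict transform of $\Gamma$. Put $Q:=\wt\Gamma\cap\nu^{-1}(c)$ and
\[
G_c(\Gamma):=\prod_{q\in Q}\overline{\cO}_{\wt\Gamma,q}^{\,\times}\big/\cO_{\wt\Gamma,q}^{\times},
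\]
where the bar denotes normalization. This group has a finite filtration with quotients $k$ and $k^\times$. A quotient $k^\times$ occurs as soon as $\wt\Gamma$ has two branches at some point of $Q$ \cite[\S9.2]{BLR}. This has three consequences.
\begin{enumerate}[(G1)]
\item The group $G_c(\Gamma)$ is either torsion or of infinite rank.
\item It is torsion if $k$ is locally finite.
\item It is not torsion if $k$ is not locally finite and two components of $\wt\Gamma$ meet over $c$.
\end{enumerate}

\begin{proposition}\label{prop: flexible}
A test triple $(\Gamma,c,d)$ is flexible if and only if $G:=G_c(\Gamma)$ is a torsion group.
\end{proposition}
\begin{proof}
\noindent\textit{Step 1: Preparations.} If a set $P$ witnesses flexibility, so does any larger finite set. Hence flexibility is unchanged when $X$ is replaced by a neighborhood of $\{c,d\}$: one adds the deleted points of $\Gamma$ to $P$, and restricts curves or takes their closures. So we may assume that $X$ is affine and $Y$ is smooth. Write $\wt\Gamma=\Spec R$ and identify $d$ with its preimage. A function in $R$ that does not vanish at $d$ has finitely many zeros.

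For $P$ as above, put $\wt P:=\wt\Gamma\cap\nu^{-1}(P)$. Call $P$ \emph{large} if the following hold:
\begin{itemize}
\item $P\cup\{c,d\}$ contains all non-normal points of $X$ on $\Gamma$, and the images of all singular points of $\wt\Gamma$;
\item $\wt P$ and $\wt P\cup Q$ are the zero sets of functions $b$ and $b'$ in $R$.
\end{itemize}
Every $P$ lies in a large one. Indeed, first arrange the first condition. Next choose $e\in R$ vanishing on $Q$ but not at $d$, and add the images of its other zeros. Then choose $b\in R$ vanishing on $\wt P$ and nowhere on $Q\cup\{d\}$, add the images of its zeros, and put $b'=be$.

For large $P$, the curve $\Gamma^\circ:=\wt\Gamma\setminus(\wt P\cup Q\cup\{d\})$ is smooth, and $\nu$ is an isomorphism near it. We identify it with $\Gamma\setminus(P\cup\{c,d\})$. Every curve $D\subset X$ is the image of the zero locus of a non-zero section $s$ of a line bundle $L$ on $Y$. For any such $s$, the set $D\cap\Gamma^\circ$ is the zero set of $s$ on $\Gamma^\circ$. Conversely, as $Y$ is affine, every section of $L|_{\wt\Gamma}$ extends to $Y$. The extension can be chosen non-zero at the points of $\nu^{-1}(c)\setminus Q$.

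\noindent\textit{Step 2: If $G$ is torsion, the triple is flexible.} Let $q_1,\dots,q_r$ be the points over $Q$ of the normalization of $\wt\Gamma$. By the Chinese remainder theorem there are rational functions $a_i$ on $\wt\Gamma$ that lie in $\cO_{\wt\Gamma,d}^\times$ and satisfy $\mathrm{ord}_{q_j}(a_i)=\delta_{ij}$. Choose a large $P$ such that all $a_i$ are units on $\Gamma^\circ$.

Let $D$ be a curve with $d\notin D$, given by a section $s$ of $L$. The rational section
\[
s_1:=s|_{\wt\Gamma}\cdot\prod_i a_i^{-\mathrm{ord}_{q_i}(s)}
\]
has order $0$ at each $q_i$. Since $G$ is torsion, some power $s_1^n$ generates $L^n|_{\wt\Gamma}$ at the points of $Q$. It also generates at $d$, and it is regular on $\Gamma^\circ$ with the same zero set as $s$. For $m\gg0$ the section $b^ms_1^n$ is regular on $\wt\Gamma$. Extend it to $Y$ without zeros on $\nu^{-1}(c)$. The image of its zero locus is the required curve $D'$.

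\noindent\textit{Step 3: Two spaces of divisors.} From now on suppose that $G$ is not torsion, and fix a large $P$. Let $M$ be the $\mathbb{Q}$-vector space with basis $\Gamma^\circ(k)$. Consider all rational sections $s$ of $L|_{\wt\Gamma}$, for $L\in\Pic(Y)$, that generate at $d$. Their divisors $[s]$ on $\Gamma^\circ$ form a subgroup of $M$. Let $K_1$ be its $\mathbb{Q}$-span. Let $K_0\subseteq K_1$ be the span of the subgroup formed by those $[s]$ for which $s$ also generates at the points of $Q$. We claim that $K_0\neq K_1$.

Let $\overline\Gamma$ be the projective curve obtained from $\wt\Gamma\setminus\wt P$ by adding finitely many smooth points. Its partial normalization $\widehat\Gamma$ at $Q$ is connected, because all components pass through $d$. So both curves have only constant global units, and
\[
G=\ker\bigl(\Pic(\overline\Gamma)\to\Pic(\widehat\Gamma)\bigr).
\]
Thus $G$ is the group of $k$-points of an affine subgroup of the Picard scheme of $\overline\Gamma$ \cite[\S9.2]{BLR}.

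Let $\overline Y$ be a smooth projective compactification of $Y$. The inclusion extends to a morphism $\overline\Gamma\to\overline Y$. Let $\Lambda\subseteq\Pic(\overline\Gamma)$ be generated by the image of $\Pic(\overline Y)$ and the classes of the added points. By the theorem of the base, $\Lambda$ is generated by the $k$-points of an abelian subvariety $B$ and finitely many further elements. An affine group meets $B$ in a finite set, so $G\cap\Lambda$ is finitely generated. By (G1), some $g\in G$ has no non-zero multiple in $\Lambda$.

Represent $g$ by a rational function $u$ on $\wt\Gamma$ that is a unit at the points of the normalization over $Q$ and lies in $\cO_{\wt\Gamma,d}^\times$. Then $[u]\in K_1$. As $u$ defines a principal Cartier divisor on $\overline\Gamma$, the class of $[u]$ in $\Pic(\overline\Gamma)/\Lambda$ is $-g$. On the other hand, if $s$ generates at $d$ and along $Q$, then the class of $[s]$ lies in $\Lambda$. So no non-zero multiple of $[u]$ has this form, and $[u]\notin K_0$.

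\noindent\textit{Step 4: If $G$ is not torsion, the triple is not flexible.} A rational section that generates at $d$ is the quotient of a regular section by a regular function, both non-zero at $d$. Hence $K_1$ is spanned by effective divisors. By Step 3 we can choose an effective $z\in K_1\setminus K_0$. Take one whose support is minimal.

After scaling, $z=[s]$. For $m\gg0$ the section $b'^ms$ is regular on $\wt\Gamma$. Extending it to $Y$ gives a curve $D$ with $d\notin D$ and $D\cap\Gamma^\circ=\Supp z$. Suppose that $P$ witnesses flexibility. The resulting curve $D'$ gives an effective $z'\in K_0$ with $\Supp z'=\Supp z$. Let $\lambda\in\mathbb{Q}$ be maximal such that $z-\lambda z'$ is effective. Then $z-\lambda z'$ lies in $K_1\setminus K_0$ and has smaller support than $z$, a contradiction. So no large $P$ witnesses flexibility, and hence no $P$ does.
\end{proof}

\subsection{The general case}

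We need one consequence of Bertini's theorem. On an integral quasi-projective surface, fix two distinct smooth closed points and a finite set of other closed points. Then there are infinitely many integral curves that pass through the two points, are smooth there, and miss the finite set. To see this, blow up the two points in a projective closure, and take general members of $|mH-E_1-E_2|$ with $H$ ample and $m\gg0$.

\begin{theorem}\label{thm: CK}
Let $X$ be a separated algebraic space of finite type over $k$. Let $X'$ be a quasi-projective scheme over an algebraically closed field $k'$, and let $\varphi:|X|\to|X'|$ be a homeomorphism. Then $X$ has the Chevalley--Kleiman property.
\end{theorem}
\begin{proof}
Apply (F1) to the disjoint union of the reduced irreducible components of $X$. This reduces us to the case where $X$ and $X'$ are integral. If $\dim X\leq1$, we use (F3). If $\dim X\geq3$, we apply Proposition \ref{prop: criterion} to both $X'$ and $X$, noting that its conditions are topological.

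Let $\dim X=2$, and suppose that the theorem fails. After shrinking $X$ and $X'$ we are in Situation \ref{sit}. By (F4) and (F1), the field $k$ is not locally finite. Let $E\subseteq F$ be an irreducible curve. By (F3), there are affine opens $V\subseteq X$ and $V'\subseteq X'$ with smooth normalizations that contain the generic points of $\nu(E)$ and $\varphi(\nu(E))$, respectively.

Choose a $k$-point $c_1\in E$ whose image $c$ lies in $(V\cap\varphi^{-1}(V'))\setminus\Sigma$. Choose a $k$-point $d\neq c$ in the same set, such that $X$ is normal at $d$ and $X'$ is normal at $\varphi(d)$. Let $\Gamma$ be a curve through $c$ whose components all contain $d$. Then $(\Gamma,c,d)$ and its image under $\varphi$ are both test triples. So Proposition \ref{prop: flexible} gives
\begin{equation}\label{eq: transfer}
G_c(\Gamma)\text{ is torsion}\iff G_{\varphi(c)}(\varphi(\Gamma))\text{ is torsion}.
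\end{equation}

By Bertini's theorem on $\nu^{-1}(V)$, there are distinct integral curves $\wt\Gamma_0,\wt\Gamma_1\subset Y$ through $c_1$ and $d$ that are smooth at $c_1$ and contain no other point over $c$. Let $\Gamma_0,\Gamma_1$ be their images in $X$. Then $G_c(\Gamma_1)$ is trivial, while $G_c(\Gamma_0\cup\Gamma_1)$ is not torsion by (G3). By \eqref{eq: transfer} and (G2), the field $k'$ is not locally finite.

Let $Y'$ be the normalization of $X'$. Choose a point $c_1'\in Y'$ over $\varphi(c)$ on the strict transform of $\varphi(\Gamma_1)$. Choose a different integral curve in $Y'$ through $c_1'$ and $\varphi(d)$. We require it to be smooth at $c_1'$, to contain no other point over $\varphi(c)$, and to contain no point over $\varphi(\Sigma)$. Write its image in $X'$ as $\varphi(\Gamma_2)$. On $X'$, the group attached to $\varphi(\Gamma_2)$ is trivial, and the one attached to $\varphi(\Gamma_1\cup\Gamma_2)$ is not torsion by (G3). By \eqref{eq: transfer}, the group $G_c(\Gamma_2)$ is torsion and $G_c(\Gamma_1\cup\Gamma_2)$ is not.

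If the strict transform $\wt\Gamma_2\subset Y$ did not contain $c_1$, it would not meet $\wt\Gamma_1$ over $c$. Then $G_c(\Gamma_1\cup\Gamma_2)=G_c(\Gamma_1)\times G_c(\Gamma_2)$ would be torsion. So $\wt\Gamma_2$ contains $c_1\in F$. But $\wt\Gamma_2$ avoids $S$, contradicting \eqref{eq: star}.
\end{proof}

\begin{corollary}\label{cor: scheme}
Let $X$ be a separated algebraic space locally of finite type over $k$. Let $X'$ be an algebraic space locally of finite type over an algebraically closed field, and let $\varphi:|X|\to|X'|$ be a homeomorphism.
\begin{enumerate}[(a)]
\item If $\varphi(x)$ is schematic, then so is $x$. In particular, if $X'$ is a scheme, then so is $X$.
\item If $X$ is normal and $X'$ is quasi-projective, then $X$ is quasi-projective.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), apply Theorem \ref{thm: CK} to the preimage of an affine neighborhood of $\varphi(x)$, which is quasi-compact. For (b), combine Theorem \ref{thm: CK} with Benoist's theorem that a normal variety with the Chevalley--Kleiman property is quasi-projective \cite[Cor.~2]{Ben}.
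\end{proof}

\begin{example}\label{ex: bug}
The standard folded line shows that separatedness is needed. Let $n\geq2$ be invertible in $k$. Consider the \'etale equivalence relation on $\bA^1$ given by the disjoint union of the diagonal and the graphs of $t\mapsto\zeta t$ on $\bA^1\setminus\{0\}$, for $\zeta^n=1$ and $\zeta\neq1$. The quotient $X$ is not a scheme, since its diagonal is not an immersion. Yet $t^n$ defines a homeomorphism $X\to\bA^1$.
\end{example}

\section{Applications to moduli spaces}\label{sec: moduli}

Recall from \cite[Def.~4.28]{FWZ} that a morphism $\pi:\sX\to X$ to an algebraic space is a \emph{weak topological moduli space} if the following hold:
\begin{enumerate}[(i)]
\item after any flat base change, $\pi$ is initial among maps to algebraic spaces;
\item $\pi$ is universally closed, quasi-compact and quasi-separated;
\item the fiber over each $k$-point has a unique closed point.
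\end{enumerate}
We write $|\sX|_0$ for the subspace of closed points of $|\sX|$.

\begin{theorem}\label{thm: moduli}
Let $\pi:\sX\to X$ be a weak topological moduli space with $X$ separated, and let $x\in|\sX|_0$. The following are equivalent:
\begin{enumerate}[(a)]
\item The point $\pi(x)$ is schematic.
\item Some neighborhood of $x$ in $|\sX|_0$ is homeomorphic to $|T|_0$ for an affine scheme $T$ of finite type over $k$.
\end{enumerate}
If $\sX$ is normal and integral, they are also equivalent to:
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item There is a neighborhood $\sU$ of $x$ such that every point $y\neq x$ of $|\sX|_0\cap|\sU|$ lies on a prime divisor avoiding $x$.
\end{enumerate}
\end{theorem}
\begin{proof}
The map $|\sX|_0\to|X|_0$ is a continuous bijection. A closed subset of $|\sX|$ that meets the fiber over a $k$-point contains the closed point of that fiber. Since $\pi$ is closed, the bijection is therefore a homeomorphism. The spaces underlying our algebraic spaces are sober and Jacobson. So a homeomorphism between their subspaces of closed points extends to the whole spaces. The equivalence of (a) and (b) now follows from Corollary \ref{cor: scheme}(a).

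Let $\sX$ be normal and integral. Assume (a), and let $\sU$ be the preimage of an affine neighborhood of $\pi(x)$. Given $y$ as in (c), choose a function on that neighborhood that vanishes at $\pi(y)$ but not at $\pi(x)$. Take a component through $y$ of the zero locus of its pullback. Its closure is a prime divisor avoiding $x$.

Assume (c). Shrink $\sU$ so that Proposition \ref{prop: fiber} gives $f:\sU\to T$ for $S=\{x\}$. The open set $U:=X\setminus\pi(\sX\setminus\sU)$ contains $\pi(x)$, so we may also assume that $\sU=\pi^{-1}(U)$. Then $f=\bar f\circ\pi$ for a morphism $\bar f:U\to T$. By (c) and Proposition \ref{prop: fiber}, the fiber $f^{-1}(f(x))$ contains no closed point of $\sX$ other than $x$. So $\pi(x)$ is the only point in its fiber of $\bar f$. Thus $\bar f$ is quasi-finite near $\pi(x)$, and (a) follows from (F2).
\end{proof}

\end{document}
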